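\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of Nekrashevych's theorem on free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\nuke}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{examp}{Example}

\begin{document}

\begin{abstract}
We give a short direct proof of V.~Nekrashevych's theorem: if a group of
automorphisms of a locally finite rooted tree contains a non-abelian free
group, then such a free group can be found either acting freely on an orbit
in the boundary, or inside a group of germs. The boundary point is
constructed one vertex at a time by a greedy rule, and all that is needed
about free groups is the uniqueness of reduced words. The same rule gives a
self-contained proof that contracting groups have no free subgroups.
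\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a regular rooted tree has many non-abelian free
subgroups, yet several important classes of groups acting on such trees have
none. Among them are the groups generated by automata of polynomial growth,
treated by S.~Sidki~\cite{sidki}, and the contracting self-similar groups.
V.~Nekrashevych found a common reason for this
in~\cite[Theorem~3.3]{nek:free}: a free subgroup can always be detected at a
single point of the boundary of the tree. The aim of this note is a simpler
proof of his theorem.

\medskip
\noindent\textbf{Theorem~\ref{th:main} (Nekrashevych). }{\itshape
For a faithful action of a group $G$ on a locally finite rooted tree $T$, at
least one of the following statements is true.
\begin{enumerate}
\item No subgroup of $G$ is free and non-abelian.
\item Some point $w\in\partial T$ has trivial stabilizer in some non-abelian
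free subgroup of $G$.
\item For some $w\in\partial T$ the group of germs $G_{(w)}$ contains a
non-abelian free group.
\end{enumerate}}
\medskip

Here $G_{(w)}$ is the stabilizer of $w$ taken modulo the elements that are
the identity near $w$. Faithfulness refers to the action on $\partial T$, as
it does in the proof in~\cite{nek:free}. For trees without leaves this is the
same as faithfulness on $T$; for leaves see Example~\ref{ex:leaves}.

The only earlier proof known to us is the original one. It argues by
contradiction. The Nielsen--Schreier theorem and a lemma on avoiding a cyclic
subgroup yield, at each boundary point, a non-trivial element with trivial
germ. Compactness reduces these to finitely many, and a subgroup of finite
index is mapped to a direct product. A second lemma shows that this map has a
kernel. That lemma is proved by induction, with two cases, and depends on the
description of commuting elements of a free group.

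Our proof needs neither of the two lemmas, nor any theorem on subgroups or
centralizers in free groups. We start from a free subgroup of \emph{infinite}
rank, so that an unused letter is always available, and every word we have to
write down is visibly non-trivial. We then walk down the tree by the
following rule: take a non-trivial element that is trivial below as many
children of the current vertex as possible, and go to any child below which
it is not trivial. One commutator shows that faithfulness is never lost on
the way. At the resulting point, four letters of the basis are enough to
exhibit the subgroup required in (2) or (3).

Several ingredients have precedents. Merging two kernels by a commutator,
after making the relevant subtrees invariant, is the idea we keep
from~\cite{nek:free}, where the lemma on products is in turn referred
to~\cite[Proposition~1]{sidki}. The existence of a point near which a free
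group is faithful is implicit in~\cite{nek:free}. For level transitive
actions it follows from an earlier result of M.~Ab\'ert (see the introduction
of~\cite{nek:free}). P.-E.~Caprace, C.~Reid and
G.~Willis~\cite[Section~5.4]{crw} obtain such points for other groups from an
assumption on intersections of virtually normal subgroups. Conjugating one
entry of a commutator to keep it non-trivial is a familiar device, see for
instance~\cite{brm}.

The walk also leads directly to the principal application
in~\cite{nek:free}.

\medskip
\noindent\textbf{Theorem~\ref{th:contracting} (Nekrashevych). }{\itshape
A contracting self-similar group cannot contain a non-abelian free group.}
\medskip

For this we need neither Theorem~\ref{th:main} nor prior information on the
orbits or on the groups of germs.

\section{Preliminaries on rooted trees and free groups}

\subsection{Rooted trees}
Let $T$ be a locally finite rooted tree. Its \emph{levels} are the spheres
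around the root. They are finite, and each automorphism of $T$ permutes each
of them. The \emph{children} of a vertex are its neighbors in the next level.

The \emph{boundary} $\partial T$ consists of the infinite simple paths issuing
from the root, and $\partial T_v$ is the set of those that visit the vertex
$v$. The sets $\partial T_v$, with $v$ on a path $w$, form a basis of
neighborhoods of $w$. We say that an automorphism is \emph{trivial below $v$}
if it fixes every point of $\partial T_v$.

If $G$ acts on $T$, then $G_w$ denotes the stabilizer of $w\in\partial T$. The
\emph{group of germs} $G_{(w)}$ is the quotient of $G_w$ by the subgroup of
elements fixing a neighborhood of $w$ pointwise. These are the elements that
are trivial below some vertex of $w$.

\subsection{Reduced words}
We call the members of a basis of a free group \emph{letters}. An element
\emph{involves} a letter $x$ if $x$ or $x^{-1}$ occurs in its reduced word. We
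use three remarks.
\begin{enumerate}
\item[(a)] If $g\ne 1$ and $n\ne 0$, then $g^n\ne 1$, and $g^n$ involves the
same letters as $g$. Indeed, the reduced word of $g$ is $pqp^{-1}$ with $q$
non-empty and cyclically reduced, and then $pq^np^{-1}$ is reduced.
\item[(b)] A product of non-trivial elements is non-trivial if no two adjacent
factors involve a common letter, since nothing cancels.
\item[(c)] A non-abelian free group contains a free group of infinite rank.
Indeed, if $y,z$ are distinct letters, then the elements $y^izy^{-i}$,
$i\ge 1$, are free generators by~(b).
\end{enumerate}

\section{Main theorem}

Let a free group $F$ with basis $x_1,x_2,\ldots$ act on a locally finite
rooted tree $T$.

\begin{defi}
A vertex $v$ is \emph{faithful} if the identity is the only element of $F$
that is trivial below $v$.
\end{defi}

\begin{lemma}
\label{lem:child}
Every faithful vertex has a faithful child.
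\end{lemma}

\begin{proof}
Let $v$ be faithful. Choose $g\in F\setminus\{1\}$ trivial below as many
children of $v$ as possible. As $v$ is faithful, it has a child $u$ below
which $g$ is not trivial. We claim that $u$ is faithful.

Suppose that $h\in F\setminus\{1\}$ is trivial below $u$. Take a letter $t$
involved in neither $g$ nor $h$, and take $n\ge 1$ such that $g^n$, $h^n$ and
$t^n$ fix every vertex of the finite level containing $u$. The commutator of
$g^n$ and $t^nh^nt^{-n}$,
\[
c=g^n\,t^n\,h^n\,t^{-n}\,g^{-n}\,t^n\,h^{-n}\,t^{-n},
\]
is not $1$, by (a) and (b). All its factors preserve $\partial T_y$ for every
child $y$ of $v$, and the word collapses if we delete either the powers of $g$
or the powers of $h$. So $c$ is trivial below every child where $g$ is, and
also below $u$. This contradicts the choice of $g$.
\end{proof}

\begin{theorem}[Nekrashevych]
\label{th:main}
For a faithful action of a group $G$ on a locally finite rooted tree $T$, at
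least one of the following statements is true.
\begin{enumerate}
\item No subgroup of $G$ is free and non-abelian.
\item Some point $w\in\partial T$ has trivial stabilizer in some non-abelian
free subgroup of $G$.
\item For some $w\in\partial T$ the group of germs $G_{(w)}$ contains a
non-abelian free group.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) fails, then by (c) there is a free subgroup $F\le G$ with basis
$x_1,x_2,\ldots$. The root is faithful, so Lemma~\ref{lem:child} gives a path
$w\in\partial T$ consisting of faithful vertices. Thus $F_w$ embeds in
$G_{(w)}$.

If $w$ has trivial stabilizer in $\langle x_1,x_2\rangle$ or in
$\langle x_3,x_4\rangle$, then (2) holds. Otherwise each of these two groups
contains a non-trivial element fixing $w$. By (a) and (b), these two elements
freely generate a subgroup of $F_w$, and (3) holds.
\end{proof}

In the last case the free group of rank two preserves each neighborhood
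$\partial T_v$ of $w$ and acts on it faithfully. So we also get the form of
the theorem stated in the abstract of~\cite{nek:free}.

\begin{examp}
\label{ex:leaves}
If $T$ has leaves, faithfulness on the vertices alone is not a sufficient
hypothesis. Let $G$ be free of rank two, and let $N_1,N_2,\ldots$ be normal
subgroups of finite index with trivial intersection. Attach the elements of
$G/N_i$ as leaves to the $i$th vertex of a ray. Then $G$ acts faithfully on
the vertices, but $\partial T$ is a single point, and (1), (2) and (3) all
fail.

One can allow such actions by taking germs on the tree itself, that is, by
letting ``trivial below $v$'' mean ``fixing $v$ and all its descendants''. Our
proof applies to this version as well. We only have to note that a leaf is
never faithful, because a power of $x_1$ fixes it, and that an automorphism
fixing a child of $v$ fixes $v$.
\end{examp}

\section{Application to contracting groups}

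Let $X$ be a finite alphabet and let $X^*$ be the rooted tree of finite words
over $X$. For an automorphism $g$ of $X^*$ and $v\in X^*$, the automorphism
$g|_v$ is defined by $g(vu)=g(v)g|_v(u)$ for $u\in X^*$. It satisfies
\begin{equation}
\label{eq:sections}
(gh)|_v=g|_{h(v)}\,h|_v,\qquad g|_{vu}=(g|_v)|_u.
\end{equation}

\begin{defi}
A group $G$ of automorphisms of $X^*$ is \emph{self-similar} if it is closed
under all the maps $g\mapsto g|_v$. It is \emph{contracting} if, moreover,
there is a finite set $\nuke\subset G$ such that each $g\in G$ satisfies
$g|_v\in\nuke$ for all sufficiently long words $v$.
\end{defi}

The count below is the standard one that gives polynomial growth of orbits
and of graphs of germs, see~\cite[Proposition~2.13.8]{nek:book}
and~\cite{nek:growth}. At a faithful vertex it counts the elements of the free
group themselves.

\begin{theorem}[Nekrashevych]
\label{th:contracting}
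A contracting self-similar group cannot contain a non-abelian free group.
\end{theorem}

\begin{proof}
Otherwise, by (c), it contains a free group $F$ with basis $x_1,x_2,\ldots$.
Put $S=\nuke\cup\{x_1,x_2\}$, and choose $k\ge 1$ such that $(ss')|_v\in S$ for
all $s,s'\in S$ and $v\in X^k$. By~\eqref{eq:sections}, if $g$ is a product of
$2r$ elements of $S$ and $v\in X^k$, then $g|_v$ is a product of $r$ elements
of $S$. Hence $g|_v\in S$ whenever $g$ is a product of $2^m$ elements of $S$
and $v\in X^{km}$.

By Lemma~\ref{lem:child} there is a faithful vertex $v\in X^{km}$. An element
$g\in F$ is determined by the pair $(g(v),g|_v)$, for if $h\in F$ has the same
pair, then $h^{-1}g$ is trivial below $v$. Applying this to the positive words
of length $2^m$ in $x_1,x_2$, we get
\[
2^{2^m}\le |X|^{km}\,|S|,
\]
which is false for large $m$.
\end{proof}

\end{document}
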